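\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\rG}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}

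\title[Kapustin--Witten fields on gravitational instantons]{Kapustin--Witten fields on gravitational instantons: sharp asymptotics and the Nagy--Oliveira conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading asymptotics of the norm of the Higgs field of a finite energy Kapustin--Witten solution. The structure group is any compact Lie group, and the class of Ricci-flat 4-manifolds we treat contains all ALE and ALF gravitational instantons. We also settle the conjecture of Nagy and Oliveira that the components of such a Higgs field commute. It holds on ALE spaces, where every finite energy solution is trivial, and on flat spaces. It fails on the Taub--NUT space, already for $\SU(2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Throughout, $(M,g)$ is a complete, connected, noncompact, oriented Riemannian 4-manifold, $\rG$ is a compact Lie group with an invariant inner product on its Lie algebra $\g$, and $P\to M$ is a principal $\rG$-bundle. A connection $\nabla$ on $P$ and a \emph{Higgs field} $\Phi\in\Omega^1(\g_P)$ form a complex connection $\nabla+i\Phi$, with curvature $\cF=F_\nabla-\frac12[\Phi\wedge\Phi]+i\,\rd_\nabla\Phi$. The \emph{$\theta$-Kapustin--Witten equations} \cite{KW} are
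\begin{equation}\label{eq:KW}
\cF=e^{-2i\theta}\ast\overline{\cF},\qquad \rd_\nabla^*\Phi=0.
\end{equation}
We fix $\theta$ with $2\theta\not\equiv0\pmod\pi$, and a \emph{solution} is a smooth solution of \eqref{eq:KW}. The first equation is equivalent to
\begin{equation}\label{eq:F}
F_\nabla=\tfrac12[\Phi\wedge\Phi]-\cot(2\theta)\,\rd_\nabla\Phi-\csc(2\theta)\ast\rd_\nabla\Phi.
\end{equation}
The \emph{energy} of a solution is
\[
\int_M\left(|F_\nabla|^2+|\nabla\Phi|^2+\tfrac14|[\Phi\wedge\Phi]|^2\right),
\]
and we call the solution \emph{trivial} if its energy is zero. See \cite{GU} for the general theory.

Fix $x_0\in M$. We write $r=\dist(x_0,\cdot)$, $S_R=\{r=R\}$, and $V(x,t)=\Vol(B_t(x))$. The Laplacian is $\Delta=\rd^*\rd$. We use the following definition from \cite{NO}.

\begin{definition}\label{def:ALX}
Let $k\in\{0,1\}$. Let $Y$ be a closed, connected 3-manifold which is a $\mathbb T^k$-bundle with connection over a Riemannian manifold $(B,g_B)$, with fibers of a fixed length if $k=1$. Suppose that $g$ is Ricci-flat, and that outside a compact set $M$ is identified with $(R_0,\infty)\times Y$ so that
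\[
\left|\nabla^j\left(g-(\rd\rho^2+g_{\mathbb T^k}+\rho^2g_B)\right)\right|=o(\rho^{-j}),\qquad j=0,1,2.
\]
Then $(M,g)$ is an \emph{ALE} ($k=0$) or \emph{ALF} ($k=1$) \emph{gravitational instanton}. We write $\Vol(Y)$ for the volume of $g_{\mathbb T^k}+g_B$.
\end{definition}

The main theorem of Nagy and Oliveira \cite{NO} says that, for a finite energy solution on such a space, $|\Phi|$ tends uniformly to a constant $c$, and that $\Phi=0$ if $c=0$. It gives no rate, and its proof does not apply to ALG or ALH spaces. Using a theorem of Taubes \cite{T}, they deduce that $[\Phi\wedge\Phi]=0$ for $\rG=\SU(2)$ on $\rl^4$ and $\rl^3\times\mathbb S^1$. They conjecture the same for all ALE and ALF gravitational instantons.

Bleher \cite[Theorems A and B]{B} states an extension of Taubes' theorem to ALE, ALF, ALG, and ALH spaces for $\rG=\SU(2)$, and derives the conjecture from it, together with the triviality of all finite energy solutions on ALE and ALF spaces. In the ALF case, triviality is incompatible with the monopole solutions in the revised version of \cite{NO}. Main Theorem~\ref{M4} below shows that \cite[Theorem A]{B} also fails in that case. We use no result of \cite{B} or \cite{T}.

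\subsection*{Main results}

Put
\[
p=|\nabla\Phi|^2+\tfrac12|[\Phi\wedge\Phi]|^2+\langle\Ric(\Phi),\Phi\rangle.
\]
When $\Ric\geqslant0$, the manifold is \emph{parabolic} if $\int_1^\infty t\,V(x_0,t)^{-1}\rd t=\infty$. Otherwise it has a minimal positive Green's function $G$, and we write $G[f](x)=\int_MG(x,\cdot)f$. After a choice of frames, $\Phi(x)$ is an element of $\g\otimes\rl^4$, well defined up to the action of $\rG\times\SO(4)$.

Our first result makes no assumption on the shape of the end.

\begin{Mtheorem}\label{M1}
Suppose that $\Ric\geqslant0$, and let $(\nabla,\Phi)$ be a finite energy solution.
\begin{enumerate}
\item The number $c=\sup_M|\Phi|$ is finite. As $R\to\infty$, both $\sup_{S_R}|\Phi|^2$ and the average of $|\Phi|^2$ over $B_R(x_0)$ tend to $c^2$.
\item If $M$ is parabolic, then the solution is trivial. Otherwise $c^2-|\Phi|^2=2G[p]$.
\item If $\Ric=0$, then there is a quadruple $o\in\g\otimes\rl^4$ of commuting elements, with $|o|=c$, such that every $\Phi(x)$ lies in the convex hull of the orbit $\cO=(\rG\times\SO(4))\cdot o$. Moreover, $\dist(\Phi,\cO)\leqslant C(c^2-|\Phi|^2)$ for some constant $C$.
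\end{enumerate}
\end{Mtheorem}

The parabolic case includes all spaces of at most quadratic volume growth, and so all ALG and ALH spaces. The second result is the sharp form of the theorem of Nagy and Oliveira.

\begin{Mtheorem}\label{M2}
Suppose that $(M,g)$ is Ricci-flat, has bounded curvature, and satisfies
\begin{equation}\label{eq:U}
\sup_{x\in M}\int_1^\infty\frac{t\,\rd t}{V(x,t)}<\infty.
\end{equation}
Let $(\nabla,\Phi)$ be a finite energy solution, and put $\cH=\int_Mp$. Then
\begin{equation}\label{eq:sharp}
|\Phi(x)|^2=c^2-(2\cH+o(1))\,G(x_0,x)\qquad\text{as }r(x)\to\infty.
\end{equation}
In particular, on an ALF gravitational instanton,
\begin{equation}\label{eq:sharpALF}
|\Phi|^2=c^2-\frac{2\cH}{\Vol(Y)}\,\frac1r+o\left(\frac1r\right),\qquad \dist(\Phi,\cO)=O\left(\frac1r\right).
\end{equation}
\end{Mtheorem}

By \eqref{eq:F}, every nontrivial solution has $\cH>0$, so \eqref{eq:sharp} gives its exact rate of convergence. Nothing is assumed about the stabilizer of $o$ or the holonomy at infinity. Condition \eqref{eq:U} holds if $V(x,t)\geqslant\nu t^3$ for some $\nu>0$, all $x$, and all $t\geqslant1$. This covers the ALE and ALF spaces. It also covers ends modeled on the quotient of $\rl^4$ by a screw motion, such as that of the Riemannian Kerr metric. For $\SU(2)$ monopoles in dimension three, expansions like \eqref{eq:sharpALF} are due to Jaffe and Taubes \cite{JT} and Fadel \cite{F}.

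The last two results settle the conjecture.

\begin{Mtheorem}\label{M3}
Let $(\nabla,\Phi)$ be a finite energy solution, for any compact $\rG$.
\begin{enumerate}
\item If $(M,g)$ is Ricci-flat with Euclidean volume growth, for instance an ALE gravitational instanton, then the solution is trivial.
\item If $(M,g)$ is flat, then $[\Phi\wedge\Phi]=0$.
\end{enumerate}
\end{Mtheorem}

\begin{Mtheorem}\label{M4}
Let $(M,g)$ be the Taub--NUT space, with either orientation. For every $\theta$ with $2\theta\not\equiv0\pmod\pi$, and every $\rG$ with nonabelian Lie algebra, there are finite energy solutions with $[\Phi\wedge\Phi]\not\equiv0$. They can be chosen with $\sup_M|\Phi|$ arbitrarily small, so they form infinitely many gauge equivalence classes.
\end{Mtheorem}

We do not determine which other ALF spaces carry noncommuting solutions. Nor do we know whether $|\Phi|$ converges uniformly on every complete Ricci-flat 4-manifold.

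\subsection*{Organization of the paper}
Section~\ref{sec:second} derives Bochner formulas from the second order equations. Section~\ref{sec:geometry} collects the potential theory we need. Main Theorems~\ref{M1} and~\ref{M2} are proved in Section~\ref{sec:12}, and Main Theorem~\ref{M3} in Section~\ref{sec:3}. Section~\ref{sec:4}, which is independent of Sections~\ref{sec:geometry}--\ref{sec:3}, constructs the counterexamples.

\section{The second order equations}\label{sec:second}

We compute in oriented orthonormal frames and sum repeated lowercase indices from $1$ to $4$. We write $A\lesssim B$ for $A\leqslant CB$, where $C$ may depend on the manifold and the solution, and $A\sim B$ if also $B\lesssim A$. The symbol $\star$ denotes a bilinear expression with constant coefficients.

For a $\g_P$-valued tensor $s$ and $1\leqslant i\leqslant4$, put
\[
D_is=\nabla_is,\qquad D_{4+i}s=[\Phi_i,s],\qquad Ls=\nabla^*\nabla s-[\Phi_i,[\Phi_i,s]].
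\]
Then $\frac12\Delta|s|^2=\langle Ls,s\rangle-|Ds|^2$, where $|Ds|^2=\sum_{I=1}^8|D_Is|^2$. Write $F=F_\nabla$. By \cite[Lemma 2.1]{NO}, every solution satisfies
\begin{equation}\label{eq:second}
L\Phi=-\Ric(\Phi),\qquad \nabla_iF_{ij}=[\Phi_i,\nabla_j\Phi_i].
\end{equation}
As $|D\Phi|^2=|\nabla\Phi|^2+\frac12|[\Phi\wedge\Phi]|^2$, it follows that
\begin{equation}\label{eq:sub}
\tfrac12\Delta|\Phi|^2=-p.
\end{equation}

In the rest of this section $\Ric=0$, so that $p=|D\Phi|^2$. The function $e=|F|^2+p$ is then comparable to the energy density.

\begin{lemma}\label{lem:bochner}
There is a constant $C$ such that
\begin{align}
\tfrac12\Delta p+|DD\Phi|^2&\leqslant C(|\Rm|+\sqrt e)\,p,\label{eq:bp}\\
\Delta e&\leqslant C(|\Rm|+\sqrt e)\,e.\label{eq:be}
\end{align}
\end{lemma}

\begin{proof}
The curvature tensor of a Ricci-flat metric is divergence free. Using this, \eqref{eq:second}, and the Leibniz, Ricci, and Bianchi identities, we find
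\begin{align*}
L[\Phi_j,\Phi_k]&=-2\textstyle\sum_I[D_I\Phi_j,D_I\Phi_k],\\
L\nabla_j\Phi_k&=-2[F_{ij},\nabla_i\Phi_k]+2[\nabla_j\Phi_i,[\Phi_i,\Phi_k]]+\Rm\star\nabla\Phi,\\
LF_{ij}&=-2[\nabla_i\Phi_k,\nabla_j\Phi_k]+F\star F+\Rm\star F+\Rm\star[\Phi\wedge\Phi].
\end{align*}
In the second line, the terms $[\nabla_iF_{ij},\Phi_k]$ and $[[\Phi_i,\nabla_j\Phi_i],\Phi_k]$ have canceled. Thus $|LD\Phi|\lesssim(|\Rm|+\sqrt e)\sqrt p$ and $|LF|\lesssim(|\Rm|+\sqrt e)\sqrt e$. Now apply the formula for $\Delta|s|^2$ to $s=D\Phi$ and $s=F$.
\end{proof}

Let $W$ be an orthogonal representation of $\SO(4)$, and let $h\colon\g\otimes\rl^4\to W$ be smooth, $\rG$-invariant, and $\SO(4)$-equivariant. Then $h(\Phi)$ is a section of the bundle associated with $W$, which carries the Levi-Civita connection.

\begin{lemma}\label{lem:chain}
We have $\rd h_\Phi(D_i\Phi)=\nabla_i(h(\Phi))$, $\rd h_\Phi(D_{4+i}\Phi)=0$, and
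\[
\nabla^*\nabla(h(\Phi))=-\sum_{I=1}^8\Hess h_\Phi(D_I\Phi,D_I\Phi).
\]
In particular, every smooth, invariant, convex function of $\Phi$ is subharmonic.
\end{lemma}

\begin{proof}
The chain rule gives the first identity, and also
\[
\nabla^*\nabla(h(\Phi))=-\Hess h_\Phi(\nabla_i\Phi,\nabla_i\Phi)+\rd h_\Phi(\nabla^*\nabla\Phi).
\]
For $a\in\g$, differentiating $h(e^{t\,\mathrm{ad}_a}v)=h(v)$ once and twice gives
\[
\rd h_v([a,v])=0,\qquad \rd h_v([a,[a,v]])=-\Hess h_v([a,v],[a,v]).
\]
Take $a=\Phi_i$ and use $L\Phi=0$.
\end{proof}

The $\rG$-invariant polynomials on $\g\otimes\rl^4$ form a finitely generated algebra that separates $\rG$-orbits. Choose $N$ so that it is generated in degree at most $N$, and let $W$ be the dual of the space of invariant polynomials of degree at most $N$. Evaluation is an $\SO(4)$-equivariant polynomial map $\cP\colon\g\otimes\rl^4\to W$ whose nonempty fibers are exactly the $\rG$-orbits.

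\begin{lemma}\label{lem:algebra}
Let $\cO$ be an orbit of $\rG\times\SO(4)$ in $\g\otimes\rl^4$. Let $f\geqslant0$ be a smooth invariant function equal to $\frac12\dist(\cdot,\cO)^2$ near $\cO$. There is $\kappa>0$ such that, for all $v$ near $\cO$ and all $\xi\in\g\otimes\rl^4$,
\[
\kappa|\xi|^2\leqslant\Hess f_v(\xi,\xi)+|\rd\cP_v(\xi)|^2+\sum_{i,j}|[v_i,\xi_j]|^2.
\]
\end{lemma}

\begin{proof}
By compactness it suffices to show that the right side is positive definite when $v\in\cO$. The first term is then the squared norm of the normal component of $\xi$. If the right side vanishes, we therefore have $\xi=[a,v]+b\cdot v$ with $a\in\g$ and $b\in\mathfrak{so}(4)$, and $0=\rd\cP_v(\xi)=b\cdot\cP(v)$. Hence $\cP(e^{tb}v)=\cP(v)$, so the curve $e^{tb}v$ stays in the $\rG$-orbit of $v$. It follows that $\xi=[a',v]$ for some $a'\in\g$. Then $|\xi|^2=\langle a',[v_j,\xi_j]\rangle=0$.
\end{proof}

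\section{On manifolds of nonnegative Ricci curvature}\label{sec:geometry}

Assume that $\Ric\geqslant0$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The function $t^{-4}V(x,t)$ is nonincreasing in $t$ (Bishop--Gromov), and $M$ has infinite volume (Calabi, Yau).
\item[(F2)] A positive harmonic function $u$ on $B_t(x)$ satisfies $|\rd\log u|(x)\lesssim1/t$. So positive harmonic functions on $M$ are constant \cite{CY}.
\item[(F3)] If $M$ is parabolic, there are compactly supported functions $0\leqslant\chi_j\leqslant1$ with $\chi_j\to1$ and $\|\rd\chi_j\|_{L^2}\to0$. If not, then $\|u\|_{L^1(B_1(x_0))}\lesssim\|\rd u\|_{L^2}$ for all compactly supported Lipschitz $u$, and
\[
G(x,y)\sim\int_{\dist(x,y)}^\infty\frac{t\,\rd t}{V(x,t)}.
\]
See \cite{Gr} and \cite[Theorem 5.2]{LY}.
\item[(F4)] The average over $B_R(x_0)$ of a bounded subharmonic function tends to its supremum as $R\to\infty$ \cite{L}.
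\item[(F5)] If $u\geqslant0$ and $\Delta u\leqslant\Lambda t^{-2}u$ on $B_t(x)$, then $u(x)\leqslant C_\Lambda V(x,t)^{-1}\int_{B_t(x)}u$. This is the mean value inequality of \cite{LS}, applied to $u\cosh(\sqrt\Lambda\,s/t)$ on $M\times\rl_s$.
\end{enumerate}

In the next two lemmas $M$ is nonparabolic and $G_0=G(x_0,\cdot)$. By (F3), $G_0$ tends to zero at infinity.

\begin{lemma}\label{lem:potential}
Let $q$ be smooth and integrable. As $r=r(x)\to\infty$, the following hold.
\begin{enumerate}
\item If $q\geqslant0$, then $\liminf G[q]/G_0\geqslant\int_Mq$.
\item If $V(x,r)\sup_{B_{r/2}(x)}|q|\to0$, then $G[q]/G_0\to\int_Mq$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), $G(x,y)/G_0(x)\to1$ for each fixed $y$. Fatou's lemma gives (1).

By (F1) and (F3), $G(x,y)\lesssim G_0(x)$ for $y\notin B_{r/2}(x)$. By dominated convergence, these points contribute $\int_Mq+o(1)$ to $G[q](x)/G_0(x)$. The remaining points contribute $o(1)$, because
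\[
\int_{B_r(x)}G(x,\cdot)\lesssim\int_0^\infty\frac{V(x,\min\{t,r\})}{V(x,t)}\,t\,\rd t\lesssim V(x,r)\,G_0(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:green}
On an ALF gravitational instanton, $rG_0\to1/\Vol(Y)$.
\end{lemma}

\begin{proof}
We have $\rho/r\to1$, $G_0\sim\rho^{-1}$, and $|\rd G_0|\lesssim\rho^{-2}$. So the functions $u_R(s,y)=RG_0(Rs,y)$ are locally uniformly Lipschitz on $(0,\infty)\times Y$, and their derivatives along the fibers are $O(1/R)$. Any subsequential limit $u$, as $R\to\infty$, descends to the cone over $B$. It is weakly harmonic there and comparable to $1/s$.

The component of $u$ in the $\mu$-eigenspace of $B$ is a combination of the powers $s^\alpha$ with $\alpha(\alpha+1)=\mu$. Hence $u=a/s$ for a constant $a$. Let $\chi$ be a compactly supported function on $[0,\infty)$ that equals $1$ near $0$. Along the subsequence,
\[
1=\int_M\langle\rd G_0,\rd(\chi(\rho/R))\rangle\longrightarrow-a\Vol(Y)\int_0^\infty\chi'(s)\,\rd s=a\Vol(Y).
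\]
So the limit does not depend on the subsequence, and the claim follows.
\end{proof}

\section{The proofs of Main Theorems \ref{M1} and \ref{M2}}\label{sec:12}

The use of the potential $G[p]$ comes from \cite{JT,NO}. The proof of boundedness is a version of the classical Royden decomposition. The convex hull statement is in the spirit of Weinberger's maximum principle for systems \cite{W}.

\begin{proof}[Proof of Main Theorem \ref{M1}]
Let $u=(1+|\Phi|^2)^{1/2}$. Then $|\rd u|^2\leqslant(1-u^{-2})|\nabla\Phi|^2$. So $\rd u\in L^2$, and by \eqref{eq:sub},
\[
-\Delta u=\frac{p-|\rd u|^2}{u}\geqslant\frac p{u^3}\geqslant0.
\]
If $M$ is parabolic, then $\int\chi_j\,p\,u^{-3}\leqslant\|\rd\chi_j\|_{L^2}\|\rd u\|_{L^2}\to0$. Thus $p=0$, the function $|\Phi|$ is constant, and the solution is trivial by \eqref{eq:F}.

Suppose that $M$ is nonparabolic. Exhaust it by smooth bounded domains $\Omega_j$, and let $u_j$ be harmonic on $\Omega_j$ with boundary values $u$. By the maximum principle, $u\leqslant u_j\leqslant u_{j+1}$ on $\Omega_j$. Also
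\[
\int_{\Omega_j}|\rd(u_j-u)|^2=\int_{\Omega_j}\left(|\rd u|^2-|\rd u_j|^2\right)\leqslant\|\rd u\|_{L^2}^2.
\]
By (F3), the $u_j$ are bounded in $L^1(B_1(x_0))$. By Harnack's theorem they converge to a positive harmonic function, which is constant by (F2). Hence $c<\infty$. The rest of (1) follows from the maximum principle and (F4).

Put
\[
w=\tfrac12(c^2-|\Phi|^2),\qquad\text{so that}\qquad \Delta w=p,\qquad\inf_Mw=0.
\]
Comparison with the Dirichlet Green's functions of the $\Omega_j$ shows that $w\geqslant G[p]$. The difference is nonnegative and harmonic, hence constant, and it is at most $\inf w=0$. This proves (2).

Now let $\Ric=0$. Radial mollification preserves convexity and invariance. So there is a sequence $h_n$ of smooth, invariant, convex functions on $\g\otimes\rl^4$ that is dense, for locally uniform convergence, among all invariant convex functions. By Lemma~\ref{lem:chain}, (F1), and (F4), for each $j$ the nonnegative function
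\[
p+\sum_{n\leqslant j}\left(\sup_Mh_n(\Phi)-h_n(\Phi)\right)
\]
has averages over $B_R(x_0)$ tending to zero. Choose a point $x_j$ where it is less than $1/j$. After choosing frames and passing to a subsequence, $\Phi(x_j)$ converges to some $o$. The components of $o$ commute, since $p(x_j)\to0$. Moreover, $h(\Phi)\leqslant h(o)$ on $M$ for each $h=h_n$, and hence for every invariant convex $h$. Taking $h$ to be the norm gives $|o|=c$. Taking $h$ to be the distance to the convex hull of $\cO$ shows that $\Phi(x)$ lies in that hull.

Finally, write $v=\Phi(x)$ as a convex combination $\sum t_\alpha o_\alpha$ of points of $\cO$. Let $o'\in\cO$ be a nearest point to $v$. Then $\nu=v-o'$ is normal to $\cO$ at $o'$, and $|o_\alpha-o'|\leqslant2|o_\alpha-v|$. Since $\cO$ is a compact submanifold, $|\langle o_\alpha-o',\nu\rangle|\lesssim|\nu|\,|o_\alpha-o'|^2$. Therefore
\[
|\nu|^2=\sum t_\alpha\langle o_\alpha-o',\nu\rangle\lesssim|\nu|\sum t_\alpha|o_\alpha-v|^2=|\nu|\,(c^2-|v|^2).\qedhere
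\]
\end{proof}

The difficulty in Main Theorem~\ref{M2} is that $p$ is only known to be integrable, so small distant lumps of energy could dominate $G[p]$. We show that, up to the Laplacian of a quadratically small function, $p$ is bounded by the energy density of a harmonic tensor. The latter obeys a mean value inequality on large balls.

\begin{proof}[Proof of Main Theorem \ref{M2}]
We may assume that $c>0$.

\emph{Step 1: $e$ and $w$ tend to zero at infinity.} By \eqref{eq:U} and (F1), $V(y,t)\gtrsim t^4$ for all $y$ and all $t\leqslant1$. We use Heinz's point selection argument. Suppose that $e(x)>0$. Let $y$ maximize $(1-\dist(x,y))^4e(y)$ on $B_1(x)$, and put
\[
\sigma=\tfrac12(1-\dist(x,y)),\qquad t=\min\{\sigma,e(y)^{-1/4}\}.
\]
On $B_t(y)$ we have $e\leqslant16e(y)$, so $\Delta e\lesssim t^{-2}e$ by \eqref{eq:be}. By (F5), $t^4e(y)\leqslant C\int_{B_1(x)}e$. If $r(x)$ is large, the right side is less than $1$, which forces $t=\sigma$. Thus $e(x)\leqslant16\sigma^4e(y)\lesssim\int_{B_1(x)}e$, and this tends to zero.

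By \eqref{eq:U} and (F3), $G(x,y)\lesssim1+\dist(x,y)^{-2}$. The contribution of $B_1(x)$ to $w(x)=G[p](x)$ tends to zero because $p$ does. The rest tends to zero by dominated convergence.

\emph{Step 2: $|\Rm|=O(r^{-2})$.} Multiply \eqref{eq:bp} by $\chi^2$, for a cutoff function $\chi$, and integrate by parts. Since $|\rd p|\leqslant2\sqrt p\,|DD\Phi|$, we get
\[
\int\chi^2|DD\Phi|^2\lesssim\int(\chi^2+|\rd\chi|^2)\,p.
\]
Hence $\nabla\nabla\Phi\in L^2$. In dimension four, the curvature of a Ricci-flat metric satisfies the Lanczos identity $R_{ijkl}R_{ijkm}=\frac14|\Rm|^2\delta_{lm}$. Together with the Ricci identity, this gives
\[
\tfrac14|\Rm|^2|\Phi|^2=\sum_{i,j,k}|R_{ijkl}\Phi_l|^2\lesssim|\nabla\nabla\Phi|^2+|F|^2.
\]
As $|\Phi|\to c>0$, we conclude that $\Rm\in L^2$. By Cheeger and Tian \cite{CT}, there are universal constants $\varepsilon,C>0$ such that, on a complete Ricci-flat 4-manifold, $\int_{B_t(x)}|\Rm|^2\leqslant\varepsilon$ implies $|\Rm|(x)\leqslant Ct^{-2}$. Take $t=r(x)/2$.

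\emph{Step 3: a harmonic tensor.} Let $S=\cP(\Phi)$. Since $\Phi$ is bounded, Lemma~\ref{lem:chain} gives $\nabla S\in L^2$ and $|\nabla^*\nabla S|\leqslant C_0p$. Solve $\nabla^*\nabla H_j=0$ on $\Omega_j$ with boundary values $S$. Kato's inequality gives $\Delta|S-H_j|\leqslant C_0\Delta w$ weakly, so $|S-H_j|\leqslant C_0w$. Dirichlet's principle gives $\|\nabla H_j\|_{L^2}\leqslant\|\nabla S\|_{L^2}$. A subsequence therefore converges to a section $H$ with
\[
\nabla^*\nabla H=0,\qquad|S-H|\leqslant C_0w,\qquad q\coloneqq|\nabla H|^2\in L^1.
\]
Since $g$ is Ricci-flat, $\nabla^*\nabla(\nabla H)=\Rm\star\nabla H$. So $\Delta q\lesssim r^{-2}q$ by Step 2. For $r(x)=R$ large, (F1) and (F5) now give
\[
V(x,R)\sup_{B_{R/2}(x)}q\lesssim\int_{\{r\geqslant R/4\}}q\longrightarrow0.
\]
By Lemma~\ref{lem:potential},
\begin{equation}\label{eq:Gq}
G[q]/G_0\to\textstyle\int_Mq.
\end{equation}

\emph{Step 4: a subharmonic function.} Take $\cO$ from Main Theorem~\ref{M1}, so that $\dist(\Phi,\cO)\lesssim w\to0$. Apply Lemma~\ref{lem:algebra} to $v=\Phi$ and $\xi=D_I\Phi$, and sum over $I$. By Lemma~\ref{lem:chain}, outside a compact set,
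\[
\kappa p\leqslant-\Delta(f(\Phi))+|\nabla S|^2+|DD\Phi|^2.
\]
By \eqref{eq:bp} and Steps 1 and 2, $|DD\Phi|^2\leqslant-\frac12\Delta p+o(1)p$. By Step 3,
\[
|\nabla S|^2\leqslant2q+2|\nabla(S-H)|^2\leqslant2q-\Delta|S-H|^2+2C_0^2\,wp.
\]
Put $A=2/\kappa$ and $U=f(\Phi)+\frac12p+|S-H|^2$. Absorbing the terms $o(1)p$, we find that outside a compact set $K$,
\[
p\leqslant-A\Delta U+2Aq,\qquad 0\leqslant U\lesssim w^2+p.
\]
So the function $Z=w+AU-2AG[q]$ tends to zero at infinity and satisfies $\Delta Z\leqslant0$ outside $K$.

\emph{Step 5: conclusion.} Let $0\leqslant\chi\leqslant1$ be smooth, compactly supported, and equal to $1$ on $K$. Then $Z-G[\chi\Delta Z]$ is subharmonic on $M$ and tends to zero, so it is nonpositive. Lemma~\ref{lem:potential}, \eqref{eq:Gq}, and $U\geqslant0$ give
\begin{equation}\label{eq:limsup}
\limsup_{r\to\infty}\frac w{G_0}\leqslant\int\chi p+2A\int(1-\chi)q+A\int U\Delta\chi.
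\end{equation}
In particular, $w\lesssim G_0$.

Now take $\chi=\eta(G_0/s)$ with $s$ small, where $0\leqslant\eta\leqslant1$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty]$. Then $\Delta\chi$ is supported in $E_s=\{s\leqslant G_0\leqslant2s\}$. There $|\Delta\chi|\lesssim|\rd\log G_0|^2\lesssim r^{-2}$, by (F2). The flux of $G_0$ through each regular level set is $1$, so the coarea formula gives $\int_{E_s}|\rd G_0|^2=s$. Hence
\[
\int U|\Delta\chi|\lesssim\int_{E_s}(G_0^2+p)\,|\rd\log G_0|^2\lesssim s+\int_{E_s}p\longrightarrow0\qquad\text{as }s\to0.
\]
So \eqref{eq:limsup} yields $\limsup w/G_0\leqslant\cH$. Lemma~\ref{lem:potential} gives $\liminf w/G_0\geqslant\cH$. This proves \eqref{eq:sharp}, and \eqref{eq:sharpALF} follows from Lemma~\ref{lem:green} and Main Theorem~\ref{M1}(3).
\end{proof}

\begin{remark}
Apart from the flatness of $\nabla$ in the parabolic case, Main Theorems~\ref{M1} and~\ref{M2} hold for all finite energy solutions of the second order system \eqref{eq:second}, with the same proofs.
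\end{remark}

\section{The proof of Main Theorem \ref{M3}}\label{sec:3}

Here the equation $\rd_\nabla^*\Phi=0$ is essential. The argument is a variant of Derrick's scaling argument. We write it with a superpotential, as for the mass in general relativity, so that only the geometry at infinity enters.

\begin{proof}[Proof of Main Theorem \ref{M3}]
By Main Theorem~\ref{M1}, $\Phi$ is bounded, and we may assume that $M$ is nonparabolic.

In case (1), $\Rm\in L^2$ by Cheeger and Naber \cite{CN}. By Bando, Kasue, and Nakajima \cite{BKN}, the end is then identified with that of some $\rl^4/\Gamma$ so that $g_{ij}-\delta_{ij}=O(r^{-3})$, $\partial g_{ij}=O(r^{-4})$, and $|\Rm|=O(r^{-5})$. Put $n=4$, and let $X$ be the Euler vector field on the end. Then $\nabla X=\mathrm{Id}+O(r^{-3})$.

In case (2), $M$ is a flat vector bundle over a closed flat manifold, which has dimension at most one by nonparabolicity. As $\rl^4$ falls under case (1), we may assume that $M$ is the quotient of $\rl^3\times\rl$ by a screw motion along $\rl$. Put $n=3$, and let $X$ be the Euler vector field of the factor $\rl^3$. We use frames whose first three vectors are tangent to this factor. Then $\nabla X$ is the parallel projection onto their span.

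In both cases, let $J_{kij}=\langle\Phi_i,\nabla_k\Phi_j\rangle$. We have
\begin{equation}\label{eq:J}
J_{kik}=0,\qquad\nabla_kJ_{kij}=O(e),\qquad\nabla_mJ_{kij}-\nabla_kJ_{mij}=O(e+|\Rm|).
\end{equation}
The first identity follows from $\rd_\nabla^*\Phi=0$. The second holds because $\nabla_kJ_{kij}=\sum_I\langle D_I\Phi_i,D_I\Phi_j\rangle$. The third follows from the Ricci identity and $\langle\Phi_i,[F_{mk},\Phi_j]\rangle=\langle F_{mk},[\Phi_j,\Phi_i]\rangle$.

Let $\delta^{lmk}_{iab}$ be the generalized Kronecker symbol. Put $\gamma_b=1/(n-2)$ for $b\leqslant n$ and $\gamma_b=1/(n-1)$ for $b>n$. Define
\[
\Theta_{lmi}=J_{lim}-J_{mil}+\sum_{a\leqslant n}\sum_{b,k}\gamma_b\,\delta^{lmk}_{iab}J_{kab}.
\]
This tensor is obtained from $J$ by a parallel linear map, and it is antisymmetric in $l$ and $m$. By \eqref{eq:J},
\begin{equation}\label{eq:div}
\nabla_m\Theta_{lmi}=O(e+|\Rm|).
\end{equation}
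For $a\leqslant n$ we have $\gamma_b\sum_{i\leqslant n}\delta^{lik}_{iab}=\delta^l_b\delta^k_a-\delta^l_a\delta^k_b$, with no sum over $b$. So for $l\leqslant n$,
\begin{equation}\label{eq:trace}
\sum_{i\leqslant n}\Theta_{lii}=\sum_{i\leqslant n}(J_{lii}-J_{iil})+\sum_{k\leqslant n}J_{kkl}-\sum_{k\leqslant4}J_{klk}=\frac12\nabla_l\sum_{i\leqslant n}|\Phi_i|^2.
\end{equation}

Let $\chi$ be a fixed cutoff function of $|X|/R$. It equals $1$ on the bounded side of the annulus $A_R=\{R\leqslant|X|\leqslant2R\}$ and $0$ on the other side. Note that $\nabla_l\chi=0$ for $l>n$. Integration by parts and the antisymmetry of $\Theta$ give
\[
\int_{A_R}\nabla_l\chi\,\nabla_m(\Theta_{lmi}X_i)=0.
\]
We expand this using \eqref{eq:div}, \eqref{eq:trace}, and $|\Theta|\lesssim|\nabla\Phi|$, and obtain
\begin{align*}
\int_M\chi\sum_{i\leqslant n}|D\Phi_i|^2&=-\frac12\int_M\Big\langle\rd\chi,\rd\sum_{i\leqslant n}|\Phi_i|^2\Big\rangle\\
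&\lesssim\int_{A_R}(e+|\Rm|)+R^{-4}\int_{A_R}|\nabla\Phi|.
\end{align*}
The right side tends to zero as $R\to\infty$. Hence $D\Phi_i=0$ for $i\leqslant n$. If $n=4$, then $p=0$ and the solution is trivial. If $n=3$, then $\Phi_1,\Phi_2,\Phi_3$ commute with all four components of $\Phi$, so $[\Phi\wedge\Phi]=0$.
\end{proof}

\begin{remark}
On $\rl^3\times\mathbb S^1$, with circle coordinate $y$, we have shown that $\Phi_1,\Phi_2,\Phi_3$ are parallel, and hence $\nabla_4\Phi_4=0$. By \eqref{eq:F}, the pair $\widetilde\nabla=\nabla+\cot(2\theta)\Phi_4\,\rd y$, $\phi=-\csc(2\theta)\Phi_4$ solves the Bogomolny equation $F_{\widetilde\nabla}=\ast_3\rd_{\widetilde\nabla}\phi$. Thus the reduction to monopoles, proved for $\SU(2)$ in \cite{NO}, holds for all compact groups, up to parallel components of $\Phi$.
\end{remark}

\section{The proof of Main Theorem \ref{M4}}\label{sec:4}

The solutions look like a large BPS monopole centered at the nut. We use a $\mathrm U(2)$-invariant ansatz and a shooting argument of Wa\.zewski type. This symmetry has been used for instantons on Taub--NUT, see \cite{EH}. Rotationally invariant Kapustin--Witten fields on $\rl^4$ were studied by He \cite{He}.

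Let $T_1,T_2,T_3$ be an orthonormal basis of $\mathfrak{su}(2)$, normalized so that $[T_1,T_2]=T_3$ and cyclically. Let $\vartheta=T_i\sigma_i$ be the Maurer--Cartan form of $\SU(2)$, so that $\rd\sigma_1=-\sigma_2\wedge\sigma_3$ and cyclically. For $m>0$, the Taub--NUT metric on $(0,\infty)\times\SU(2)$ is
\[
g_m=Q\,\rd\rho^2+Q\rho^2(\sigma_1^2+\sigma_2^2)+m^2Q^{-1}\sigma_3^2,\qquad Q=1+\frac m\rho.
\]
It extends smoothly over one point at $\rho=0$, the \emph{nut}. It is isometric to $m^2g_1$, and \eqref{eq:KW} is invariant under constant rescalings of the metric. So we are free to take $m$ small.

Use the orthonormal coframe $e^0=Q^{1/2}\rd\rho$, $e^1=Q^{1/2}\rho\sigma_1$, $e^2=Q^{1/2}\rho\sigma_2$, $e^3=mQ^{-1/2}\sigma_3$. Put $\lambda=\pm e^{-2i\theta}$ if the volume form is $\pm e^{0123}$. Then $|\lambda|=1$ and $\lambda\notin\rl$. The first equation of \eqref{eq:KW} says that $\cF_{0i}=\lambda\overline{\cF_{jk}}$ for all cyclic $(i,j,k)$.

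For complex functions $a(\rho)$ and $u(\rho)$, define $\nabla+i\Phi=\rd+\cA$ by
\begin{equation}\label{eq:ansatz}
\cA=a(T_1\sigma_1+T_2\sigma_2)+(1+u)T_3\sigma_3.
\end{equation}
The equation $\rd_\nabla^*\Phi=0$ is automatic. Indeed, any function of $\rho$ times $\sigma_j$ is coclosed, and the $\sigma_j$-components of the connection form and of $\Phi$ are both multiples of $T_j$. We compute
\[
\cF_{01}=\frac{a'}{Q\rho}T_1,\quad\cF_{23}=\frac{au}{m\rho}T_1,\quad\cF_{03}=\frac{u'}mT_3,\quad\cF_{12}=\frac{a^2-1-u}{Q\rho^2}T_3,
\]
and $\cF_{02},\cF_{31}$ are given by the first two formulas with $T_2$ in place of $T_1$. After the substitution $u=m\lambda\bar b/Q$, the equations \eqref{eq:KW} become
\begin{equation}\label{eq:ODE}
a'=\bar a\,b,\qquad\rho^2b'=a^2-1-\frac{m\rho}{\rho+m}\,(b+\lambda\bar b).
\end{equation}
This system also makes sense for $m=0$. In that case, for each $\mu>0$, it has the Prasad--Sommerfield solution \cite{PS}
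\begin{equation}\label{eq:BPS}
a=\frac{\mu\rho}{\sinh(\mu\rho)},\qquad b=\frac1\rho-\mu\coth(\mu\rho).
\end{equation}
The limit $m\to0$ is singular at $\rho=0$. The next lemma shows that regular solutions still vary continuously.

\begin{lemma}\label{lem:local}
There is $\varepsilon>0$ and a family of solutions of \eqref{eq:ODE} on $(0,1]$, parametrized by $m\in[0,1]$ and $z\in\cx$ with $|z|<\varepsilon$, such that:
\begin{enumerate}
\item $a(1)=1+z$, $a$ has no zeros, and $|a-1|+\rho|b|=o(\rho^{1/2})$ as $\rho\to0$;
\item $b(1)$ depends continuously on $(m,z)$;
\item for small $\mu>0$, the solution with $m=0$ and $z=\mu/\sinh\mu-1$ is \eqref{eq:BPS}.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\log\rho$, $h_m=m/(e^t+m)\in[0,1]$, and $\xi=a-1$. Dots denote $t$-derivatives. When $a\neq0$, we can eliminate $\rho b=\dot a/\bar a$, and \eqref{eq:ODE} is equivalent to
\begin{equation}\label{eq:xi}
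\cL_m\xi\coloneqq\ddot\xi-\dot\xi+h_m\big(\dot\xi+\lambda\overline{\dot\xi}\,\big)-2\xi=N_0(\xi)+h_mN_1(\xi),
\end{equation}
where
\[
N_0(\xi)=|\dot\xi|^2/\bar a+\bar a(a^2-1)-2\xi,\qquad N_1(\xi)=\lambda(1-\bar a/a)\overline{\dot\xi}.
\]
Both $N_0$ and $N_1$ are smooth functions of $(\xi,\dot\xi)$ near the origin, and they vanish there to second order.

Let $X^j$ be the Banach space of $C^j$ functions $(-\infty,0]\to\cx$ whose derivatives of order at most $j$ are $o(e^{t/2})$ as $t\to-\infty$. The norm is $\sum_{i\leqslant j}\sup e^{-t/2}|\partial_t^i\xi|$. We claim that $\xi\mapsto(\cL_m\xi,\xi(0))$ is a real linear isomorphism $X^2\to X^0\times\cx$, with inverse bounded uniformly in $m$.

The map $\zeta\mapsto\zeta+\lambda\bar\zeta$ of $\cx$ is twice the orthogonal projection onto a real line. So $\cL_m$ splits into two real scalar operators $\ell=\partial_t^2-k\partial_t-2$, with $k=1$ and $k=1-2h_m$. In both cases $|k|\leqslant1$, so
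\[
\ell(e^{\gamma t})\leqslant-\tfrac12e^{\gamma t}\qquad\text{for }\gamma=\tfrac12\text{ and }\gamma=\tfrac34.
\]
Injectivity follows from the maximum principle. For surjectivity, solve $\ell v=\psi$ on $[-T,0]$ with $v(-T)=0$ and $v(0)$ prescribed. The barrier with $\gamma=\frac12$ gives $|v|\leqslant(|v(0)|+2\|\psi\|_{X^0})e^{t/2}$. The equation and interpolation on unit intervals give the same bound for $\dot v$ and $\ddot v$, up to an absolute constant. Let $T\to\infty$ along a subsequence. If $\psi$ has compact support, the barrier with $\gamma=\frac34$ shows that the limit lies in $X^2$. Such $\psi$ are dense in $X^0$, so the claim follows.

By the contraction principle, for small $z$ equation \eqref{eq:xi} has a unique solution $\xi_{m,z}$ with $\xi(0)=z$ in a small ball of $X^2$. The ball and the bound on $z$ do not depend on $m$. This gives (1). Uniqueness gives (3), since the function $a-1$ from \eqref{eq:BPS} has $X^2$-norm $O(\mu^2)$.

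For (2), fix $\xi_*=\xi_{m_*,z_*}$. Subtracting the two equations and absorbing the nonlinear terms gives
\[
\|\xi_{m,z}-\xi_*\|_{X^2}\lesssim|z-z_*|+\|(h_m-h_{m_*})\psi_*\|_{X^0},\qquad\psi_*=N_1(\xi_*)-\dot\xi_*-\lambda\overline{\dot\xi_*}.
\]
As $m\to m_*$, the functions $h_m-h_{m_*}$ stay bounded and tend to zero locally uniformly, even if $m_*=0$. Since $\psi_*=o(e^{t/2})$, the last norm tends to zero.
\end{proof}

\begin{lemma}\label{lem:shoot}
For each sufficiently small $m>0$ there is $z\neq0$ such that the solution of Lemma~\ref{lem:local} extends to $(0,\infty)$ and satisfies $|a|\leqslant2$ and $|b|\leqslant2$ for large $\rho$.
\end{lemma}

\begin{proof}
Write $a=a_1+ia_2$ and $b=b_1+ib_2$. Fix $\mu\in(0,1]$ as in Lemma~\ref{lem:local}(3), and let $z_0=\mu/\sinh\mu-1<0$. Choose $R>48/\mu$ so large that \eqref{eq:BPS} satisfies
\begin{equation}\label{eq:R}
|a(R)|<1,\qquad|b(R)+\mu|<\mu/8.
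\end{equation}
By continuous dependence, there is a rectangle $\Sigma=[0,m_0]\times[-s_0,s_0]$, with $m_0,s_0>0$, such that for $(m,s)\in\Sigma$ the solution with $z=z_0+is$ extends to $(0,R]$ and satisfies \eqref{eq:R}.

Follow such a solution for $\rho\geqslant R$, as long as $a$ remains in the square $|a_1|,|a_2|\leqslant1$. While $|b+\mu|\leqslant\mu/4$, equation \eqref{eq:ODE} gives $|b'|\leqslant6\rho^{-2}$. Since $6/R<\mu/8$, the bound $|b+\mu|<\mu/4$ persists. In particular the solution does not blow up, $b_1<-3\mu/4$, and $|b_2|<\mu/4$. From
\[
a_1'=b_1a_1+b_2a_2,\qquad a_2'=b_2a_1-b_1a_2
\]
we get $a_1a_1'<0$ when $|a_1|=1$, and $a_2a_2'>0$ when $|a_2|=1$.

So either $a$ stays in the square for all $\rho\geqslant R$, or it first meets the boundary at an interior point of a side $a_2=\pm1$, which it crosses transversally. Let $\Sigma^\pm\subset\Sigma$ be the sets of parameters for which it exits through $a_2=\pm1$. They are disjoint, and they are relatively open by transversality.

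For $m=0$, differentiating \eqref{eq:ODE} gives $a''=|b|^2a+\rho^{-2}(|a|^2a-\bar a)$. Its imaginary part is
\[
a_2''=\left(|b|^2+\frac{|a|^2+1}{\rho^2}\right)a_2.
\]
Hence $a_2^2$ is convex. It tends to zero as $\rho\to0$, and $a_2(1)=s$. So $a_2^2\geqslant s^2\rho$ for all $\rho\geqslant1$ in the interval of existence. If $s\neq0$, then $a_2$ keeps its sign and $a$ must leave the square. Thus $(0,\pm s_0)\in\Sigma^\pm$.

By openness, $(m,\pm s_0)\in\Sigma^\pm$ for all small $m>0$. Since $[-s_0,s_0]$ is connected, for each such $m$ some $(m,s)$ lies in neither set. This is the required solution.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M4}]
If $\g$ is nonabelian, there is a homomorphism $\SU(2)\to\rG$ with finite kernel. So it suffices to treat $\rG=\SU(2)$. Take $m$ and $(a,b)$ from Lemma~\ref{lem:shoot}. Then \eqref{eq:ansatz} solves \eqref{eq:KW} away from the nut.

\emph{Smoothness.} Near the nut, $|\sigma_j|\sim\rho^{-1/2}$, and $|a-1|+|u|=o(\rho^{1/2})$ by Lemma~\ref{lem:local}. So $\alpha=\cA-\vartheta$ is bounded. It is coclosed with respect to $\rd+\vartheta$, for the reason given after \eqref{eq:ansatz}. The connection $\rd+\vartheta$ is gauge equivalent to the product connection. We pass to that gauge and use it to extend the bundle over the nut.

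Now $\cF=\rd\alpha+\frac12[\alpha\wedge\alpha]$. Write $e^{i\theta}\alpha=\alpha_1+i\alpha_2$. Then $\rd^*\alpha_1=\rd^*\alpha_2=0$, and \eqref{eq:KW} expresses $\rd^-\alpha_1$ and $\rd^+\alpha_2$ as quadratic functions of $\alpha$. This is a first order elliptic system with smooth coefficients. Since $\alpha$ is bounded, the system holds weakly across the nut. Elliptic regularity gives $\alpha\in W^{1,q}_{\mathrm{loc}}$ for all finite $q$, and bootstrapping shows that $\alpha$ is smooth.

\emph{Finite energy.} We have
\begin{equation}\label{eq:norm}
|\Phi|^2=\frac{2(\im a)^2}{Q\rho^2}+\frac{(\im(\lambda\bar b))^2}{Q}.
\end{equation}
At infinity, $a$, $a'$, and $b$ are bounded, and $b'$ and $Q'$ are $O(\rho^{-2})$. So $\partial_\rho|\Phi|^2=O(\rho^{-2})$. The level sets of $\rho$ have volume $O(\rho^2)$. By \eqref{eq:sub} and the divergence theorem, $\int_Mp<\infty$. By \eqref{eq:F}, $|F|^2\lesssim p$, so the energy is finite.

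\emph{Noncommutativity.} We have $[\Phi_1,\Phi_2]=(\im a)^2Q^{-1}\rho^{-2}\,T_3$. Suppose that this vanishes on $(0,1]$. There $a$ is then real and nowhere zero, so $b$ is real by the first equation of \eqref{eq:ODE}. The imaginary part of the second equation gives $m(\im\lambda)b=0$. Since $m>0$ and $\lambda\notin\rl$, we get $b=0$, and so $a\equiv1$ on $(0,1]$. This contradicts $z\neq0$. Hence $[\Phi\wedge\Phi]\not\equiv0$.

Finally, \eqref{eq:norm} and the maximum principle give $\sup_M|\Phi|\leqslant2$ with respect to $g_m$. With respect to the fixed metric $g_1$, this becomes $0<\sup_M|\Phi|\leqslant2m$, and $m$ can be taken arbitrarily small.
\end{proof}

\end{document}
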